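\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\begin{center}
\textbf{SELF-NEGLECTING FUNCTIONS AND TRANSLATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.} Bingham and Ostaszewski proved that a Beurling slowly varying function with the Darboux property is self-neglecting if it is measurable or has the Baire property. We give one short proof of both cases, using only that a non-negligible set meets its small translates. A second short argument removes the Darboux hypothesis in the Baire case.

\noindent\textbf{Keywords}: Beurling slow variation, self-neglecting function, uniform convergence theorem, Darboux property, Baire property, measurability, Steinhaus--Piccard theorem.

\noindent\textbf{Classification}: 26A03; 26A12.

\bigskip

\noindent\textbf{1. Definitions and motivation}

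\medskip

Karamata's theory of slow variation rests on its \textit{uniform convergence theorem} (UCT): if $h$ is measurable or has the Baire property, and $h(x+t)-h(x)\to0$ as $x\to\infty$ for each $t$, then the convergence is locally uniform in $t$. See [BinGT] (BGT below), \S1.2. To extend Wiener's Tauberian theorem, Beurling considered a variant in which the function sets its own step length; see [Kor], IV.11. A function $\varphi:\R\to(0,\infty)$ is \textit{Beurling slowly varying}, written $\varphi\in BSV$, when $\varphi(x)=o(x)$ as $x\to\infty$ and
\[
\varphi(x+t\varphi(x))/\varphi(x)\to1\qquad(x\to\infty)\qquad\forall\ t\in\R. \tag{$BSV$}
\]
It is \textit{self-neglecting}, $\varphi\in SN$, when this convergence is also uniform on bounded $t$-sets. (A function given only on $[x_0,\infty)$ may be continued to the left by the constant $\varphi(x_0)$.)

In 1976 Bloom [Blo] showed that every continuous $\varphi\in BSV$ is in $SN$; see also BGT, Th.~2.11.1. Bingham and Ostaszewski ([BinO1], Theorems 3B and 3M; published in [BinO3]) weakened continuity to the \textit{Darboux property}, that on each interval $[a,b]$ the function takes every value between $\varphi(a)$ and $\varphi(b)$. Below, `Baire' means `having the Baire property'.

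\medskip

\noindent\textbf{Theorem 1 (Beurling--Darboux UCT).} \textit{Let $\varphi\in BSV$ be Baire or measurable, and have the Darboux property. Then $\varphi\in SN$.}

\medskip

Bloom's argument compares the measures of sets, and so reaches only the measurable case. The proof of both cases in [BinO1] passes through a Shift Lemma, a Divergence Theorem and an Affine Two-sets Lemma. The last of these, which is also the tool in [BinO3] and in later work such as [BinO4], is derived from the Generic Dichotomy Principle and the Category Embedding Theorem, whose hypothesis must be verified in both the Euclidean and the density topology.

The proof in \S3 needs none of these. Affine maps arise in [BinO1] because the step lengths at two nearby points $x_n$, $y_n$ have a ratio that varies with $n$. But the Darboux property lets us make this ratio \textit{exactly} a constant $c$. A step $t$ on the scale of $x_n$ is then the \textit{fixed} step $t/c$ on the scale of $y_n$, to which $(BSV)$ applies as it stands. Only translations remain, and the one classical fact needed about them is proved in \S2.

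Bingham and Ostaszewski ask whether the Darboux hypothesis can be omitted, even for functions of Baire class 1 ([BinO1], \S5.12); the general question is recorded as open in the 2022 survey [Bin], \S2. In \S4, which is independent of \S\S2--3, we show that it can be omitted for all Baire functions.

\bigskip

\noindent\textbf{2. Preliminaries: Small translates}

\medskip

As in [BinO1], \textit{negligible} means meagre in the Baire case and null in the measurable case. In neither case is $\R$ a countable union of negligible sets. We write $|A|$ for the Lebesgue measure of a set $A$. The following is classical (BGT, \S1.1); we include the usual proof.

\medskip

\noindent\textbf{Lemma (Steinhaus--Piccard).} \textit{A non-negligible Baire/measurable set $A$ meets $A+d$ for all $d$ close enough to $0$.}

\medskip

\noindent\textit{Proof.} In the Baire case, $A$ is comeagre in some non-empty open interval $I$. For $|d|<|I|$, both $A$ and $A+d$ are comeagre in the non-empty open interval $I\cap(I+d)$, so they meet.

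In the measurable case, we may assume $|A|<\infty$. Cover $A$ by intervals of total length less than $\frac43|A|$; one of them, $I$, has $|A\cap I|>\frac34|I|$. For $|d|<\frac12|I|$, the sets $A\cap I$ and $(A\cap I)+d$ lie in one interval of length $\frac32|I|$, so they meet. $\square$

\bigskip

\noindent\textbf{3. Uniform convergence: Darboux functions}

\medskip

The opening step below is Bloom's. Covering the line by sets on which an estimate holds from some index on is a standard device of the Karamata theory, used also in [BinO1]; see [CsiE], BGT \S1.2, and [BinO2] for the role of the Steinhaus theorem there. The simplification lies in joining the two by means of $(1)$.

\medskip

\noindent\textit{Proof of Theorem 1.} Suppose $\varphi\notin SN$. Then there are $\varepsilon\in(0,1)$, $x_n\to\infty$ and a bounded sequence $u_n$ with $|f_n(u_n)-1|\geq\varepsilon$, where
\[
f_n(t):=\varphi(x_n+t\varphi(x_n))/\varphi(x_n).
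\]
Like $\varphi$, each $f_n$ is Darboux and Baire/measurable. As $f_n(0)=1$, we can move $u_n$ towards $0$ so that $f_n(u_n)=1\pm\varepsilon$. Passing to a subsequence, we have $u_n\to u$ and $f_n(u_n)=c$ for all $n$, where $c>0$ and $|c-1|=\varepsilon$.

Put $y_n:=x_n+u_n\varphi(x_n)$. Then $\varphi(y_n)=c\varphi(x_n)$, and $y_n\to\infty$ since $\varphi(x)=o(x)$. So for every $t$, $(BSV)$ along $x_n$ and along $y_n$ gives
\[
f_n(u+t)\to1,\qquad
f_n(u_n+t)=c\,\frac{\varphi\bigl(y_n+(t/c)\varphi(y_n)\bigr)}{\varphi(y_n)}\to c. \tag{1}
\]
Hence the Baire/measurable sets
\[
A_k:=\{t:\ |f_n(u+t)-1|<\varepsilon/2<|f_n(u_n+t)-1|\ \text{ for all }n\geq k\}
\]
cover $\R$, and some $A_k$ is non-negligible. By the Lemma with $d=u_n-u$, there are $n\geq k$ and $s,t\in A_k$ with $u+s=u_n+t$. At this point $|f_n-1|$ is both less than and greater than $\varepsilon/2$, a contradiction. $\square$

\bigskip

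\noindent\textbf{4. Uniform convergence: All Baire functions}

\medskip

Without the Darboux property, the ratio $\varphi(y_n)/\varphi(x_n)$ might tend to $0$ or $\infty$; this is the case left by the Divergence Theorem of [BinO1]. However, comeagre subsets of two overlapping open intervals meet, however unequal the lengths of the intervals. We produce an overlap by moving $x_n$ a fixed rational step, and then compare values at a common point, as in the proof of [BinO1], Th.~2B.

\medskip

\noindent\textbf{Theorem 2 (Beurling UCT for Baire functions).} \textit{Every Baire $\varphi\in BSV$ is in $SN$.}

\medskip

\noindent\textit{Proof.} Suppose not, and put $h:=\log\varphi$. Then there are $\varepsilon>0$, $x_n\to\infty$ and a bounded sequence $u_n$ such that $y_n:=x_n+u_n\varphi(x_n)\to\infty$ and
\[
|h(y_n)-h(x_n)|>3\varepsilon\qquad\forall\ n. \tag{2}
\]
We may assume $\varphi(y_n)\leq\varphi(x_n)$. Indeed, for each $n$ where this fails we exchange $x_n$ and $y_n$, which replaces $u_n$ by $-u_n\varphi(x_n)/\varphi(y_n)$ and so does not increase $|u_n|$.

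Let $D$ be the countable set of all points $y_n$ and $x_n+q\varphi(x_n)$, for $n\in\mathbb{N}$ and $q\in\mathbb{Q}$. The sets
\[
B_k:=\{t:\ |h(z+t\varphi(z))-h(z)|<\varepsilon\ \text{ for all }z\in D\text{ with }z\geq k\}\qquad(k\in\mathbb{N})
\]
are Baire, and cover $\R$ by $(BSV)$. So some $B_k$ is comeagre in a non-empty open interval $I$. Fix $a\in I$, and write
\[
p_n:=y_n+a\varphi(y_n)=x_n+w_n\varphi(x_n),\qquad w_n:=u_n+a\varphi(y_n)/\varphi(x_n).
\]
The $w_n$ are bounded, so on passing to a subsequence $w_n\to w$. Choose a rational $q$ with $w-q\in I$, and put $z_n:=x_n+q\varphi(x_n)\in D$. Then $z_n\to\infty$ and $\varphi(z_n)/\varphi(x_n)\to1$, so
\[
\frac{p_n-z_n}{\varphi(z_n)}=(w_n-q)\frac{\varphi(x_n)}{\varphi(z_n)}\to w-q\in I.
\]
Thus for large $n$ we have $y_n,z_n\geq k$, and the open intervals $y_n+\varphi(y_n)I$ and $z_n+\varphi(z_n)I$ both contain $p_n$. The sets $y_n+\varphi(y_n)B_k$ and $z_n+\varphi(z_n)B_k$ are comeagre in the intersection of these intervals, so they share a point. The value of $h$ there is within $\varepsilon$ of both $h(y_n)$ and $h(z_n)$, whence $|h(y_n)-h(z_n)|<2\varepsilon$. As $h(z_n)-h(x_n)\to0$, this contradicts $(2)$. $\square$

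\bigskip

\noindent\textbf{5. Complements}

\medskip

\noindent 1. \textit{Borel functions.} Theorem 2 applies to every Borel $\varphi\in BSV$. So it covers the functions of Baire class 1, and contains both Bloom's theorem and the monotone case, [BinO1], Th.~1.

\medskip

\noindent 2. \textit{Dense ranges.} A remark in [BinO1], \S4 relaxes the Darboux property to a density condition on the range. Suppose that for all $a<b$ the values of $\varphi$ on $[a,b]$ are dense in the interval between $\varphi(a)$ and $\varphi(b)$. Then Theorem 1 still holds. The Baire case is in Theorem 2. The measurable case follows from Bloom's comparison of measures, which we write as an integral in the manner of Delange's proof of the UCT (BGT, \S1.2).

In the notation of \S3, we can arrange $\varepsilon/2\leq|f_n(u_n)-1|\leq\varepsilon$, and so $c_n:=f_n(u_n)\to c$ with $0<c\neq1$. By $(BSV)$ along $y_n$, $f_n(u_n+c_nt)\to c$ for each $t$. With $g_n:=\min(1,|f_n-1|)$ and $M:=\sup_n(|u_n|+c_n)$,
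\[
c_n\int_0^1g_n(u_n+c_nt)\,dt\leq\int_{-M}^Mg_n(s)\,ds.
\]
By bounded convergence the left side tends to $c\min(1,|c-1|)>0$ and the right side to $0$, a contradiction.

\medskip

\noindent 3. \textit{One-sided steps.} If $(BSV)$ is assumed only for $t\geq0$, the proof of Theorem 1, with $u_n\geq0$ and $A_k$ restricted to $t\geq0$, gives uniformity on each $[0,T]$.

Theorem 2, by contrast, needs both signs of $t$, as in the definition used here and in [BinO1]. Let $b(x)$ be the least point of $\{n,\,n+n^{-2}:n=2,3,\dots\}$ exceeding $x$. On $[2,\infty)$ define a Borel function by $\varphi(n):=1/n$ at integers and $\varphi(x):=(b(x)-x)/x$ elsewhere. For fixed $t>0$ and all large $x$, integer or not, $y:=x+t\varphi(x)$ satisfies
\[
\varphi(y)/\varphi(x)=(1-t/x)\,x/y\to1.
\]
But for $x=n$ and $t=1/(2n)$ the ratio is $1/(2ny)\to0$, so the convergence is not uniform on $[0,1]$.

\medskip

\noindent 4. \textit{Question.} One part of the question of [BinO1] is not settled here: is every measurable $\varphi\in BSV$ self-neglecting? By Theorems 1 and 2, a counterexample could be neither Darboux nor Baire.

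\begin{center}
\textbf{References}
\end{center}

\noindent [Bin] N. H. Bingham, Tauberian Korevaar. arXiv:2206.04515 (2022).

\noindent [BinGT] N. H. Bingham, C. M. Goldie and J. L. Teugels, \textsl{Regular variation}. 2nd ed., Cambridge University Press, 1989.

\noindent [BinO1] N. H. Bingham and A. J. Ostaszewski, Uniformity and self-neglecting functions. arXiv:1301.5894 (2013).

\noindent [BinO2] N. H. Bingham and A. J. Ostaszewski, The Steinhaus theorem and regular variation: de Bruijn and after. \textsl{Indag. Math.} \textbf{24} (2013), 679--692.

\noindent [BinO3] N. H. Bingham and A. J. Ostaszewski, Beurling slow and regular variation. \textsl{Trans. London Math. Soc.} \textbf{1} (2014), 29--56.

\noindent [BinO4] N. H. Bingham and A. J. Ostaszewski, Sequential regular variation: extensions of Kendall's theorem. \textsl{Quart. J. Math.} \textbf{71} (2020), 1171--1200.

\noindent [Blo] S. Bloom, A characterization of B-slowly varying functions. \textsl{Proc. Amer. Math. Soc.} \textbf{54} (1976), 243--250.

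\noindent [CsiE] I. Csisz\'ar and P. Erd\H{o}s, On the function $g(t)=\limsup_{x\to\infty}(f(x+t)-f(x))$. \textsl{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} A \textbf{9} (1964), 603--606.

\noindent [Kor] J. Korevaar, \textsl{Tauberian theory: A century of developments}. Grundl. math. Wiss. \textbf{329}, Springer, 2004.

\end{document}
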